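\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Fou}{{\mathcal F}}
\newcommand{\Par}{{\mathcal P}}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the multiplicity one theorem\\
for $\GL_n$ in $\GL_{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a non-archimedean local field. We give a short proof that
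transposition fixes every distribution on $\GL(n+1,\F)$ that is fixed by
conjugation by $\GL(n,\F)$. This theorem is due to Aizenbud, Gourevitch,
Rallis and Schiffmann, and to Mezer in positive characteristic.

The proof is the same in all characteristics. It needs no Harish-Chandra
descent, no field extensions, and no induction over orbits or Jordan blocks.
These are replaced by a commutator identity and by a count of the orbits of
$\SL_2(R)$ on $R^2$ for a finite dimensional commutative algebra $R$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $\F$, of any characteristic. We regard
$\GL(n,\F)$ as the upper left block of $\GL(n+1,\F)$. Our subject is the
following theorem.

\begin{theorem}\label{Goal}
If a distribution on $\GL(n+1,\F)$ is fixed by conjugation by all elements
of $\GL(n,\F)$, then it is fixed by transposition.
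\end{theorem}

Its best known consequence, obtained through the Gelfand--Kazhdan criterion
(see \cite{AGRS}, section 1), concerns restrictions of representations.

\begin{theorem}\label{Rep}
For irreducible smooth representations $\pi$ of $\GL(n+1,\F)$ and $\rho$ of
$\GL(n,\F)$, the space $\mathrm{Hom}_{\GL(n,\F)}(\pi,\rho)$ has dimension
at most one.
\end{theorem}

In characteristic zero, theorem \ref{Goal} was proved by Aizenbud and
Gourevitch \cite{AG}, who built on the work of Rallis and Schiffmann
\cite{RS}. The joint published account is \cite{AGRS}. Mezer adapted the
argument to odd characteristic in \cite{Mez1} and to characteristic two in
\cite{Mez2}. The archimedean case is treated in \cite{AG2} and \cite{SZ1},
and \cite{Aiz} outlines a proof for all local fields of characteristic zero
based on singular supports. Chan \cite{Chan} has given a proof of theorem
\ref{Rep} by Bernstein--Zelevinsky filtrations, which does not pass through
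theorem \ref{Goal}.

We keep the framework of \cite{RS} and \cite{AG}, but assume none of their
results. From the theory of distributions we quote only general facts from
\cite{BZ} and \cite{Ber}, which are stated in section \ref{Prel}.

\subsection{Reformulation of the main theorem}

Put $G=G_n=\GL(n,\F)$. Let $\tG=\tG_n$ be the semidirect product
$G\rtimes\{1,T\}$ with $TgT={}^tg^{-1}$, and let $\chi:\tG\to\{\pm1\}$ be
the character with kernel $G$. Write $V=\F^n$ for the space of columns and
$V^*$ for the space of rows. Thus $\phi v$ is a scalar for $v\in V$,
$\phi\in V^*$, and we write $v\otimes\phi$ for the matrix $v\phi$. Put
$$W=V\times V^*,\qquad X=X_n=\gl_n\times W.$$
The group $\tG$ acts on both factors of $X$, by
$$g(A,v,\phi)=(gAg^{-1},gv,\phi g^{-1}),\qquad
T(A,v,\phi)=({}^tA,{}^t\phi,{}^tv).$$
We denote by $\D=\D_n$ the space of $(\tG,\chi)$-equivariant distributions
on $X$. As in \cite{RS}, theorem \ref{Goal} follows from a linear statement.

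\begin{theorem}\label{main}
$\D_n=0$ for all $n\geq0$.
\end{theorem}

In \cite{AG} this is stated with $\mathrm{sl}_n$ in place of $\gl_n$. That
version is a special case, because $\mathrm{sl}_n\times W$ is a closed
invariant subset of $X$.

\subsection{Sketch of the proof}

Induction on $n$ shows that $\phi v=0$ on the support of each element of
$\D$. Since $\D$ is stable under the Fourier transform along $W$, it follows
that the dilations of $W$ act on $\D$ by scalars. The maps
$$\nu_\lambda(A,v,\phi)=(A+\lambda v\otimes\phi,v,\phi),\qquad\lambda\in\F,$$
also act on $\D$, and each of them is a commutator with a dilation. So they
act \emph{trivially}.

If $\D\neq0$, we may pick a non-zero element on whose support the
characteristic polynomial of $A$ is constant. We restrict it to a conjugacy
class that is open among the finitely many that occur. This gives a
distribution $\eta$ on $W$. By invariance under $\nu_\lambda$, the equation
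$\phi Cv=0$ holds on the supports of $\eta$ and of its Fourier transform,
for all $C$ commuting with $A$.

Now choose a commutative algebra $R$ of such $C$ over which $V$ is free of
rank one. The Fourier transform in $\phi$ alone turns $\eta$ into an
$\SL_2(R)$-invariant distribution on $V\times V\cong R^2$. There are only
finitely many orbits, and counting them shows that $\eta$ is a multiple of
a Haar measure on a subspace. A positive measure cannot transform by $\chi$,
so $\eta=0$.

\subsection{Comparison with earlier proofs}

The following ideas are borrowed. The linearization, the inductive step
(proposition \ref{Cone}) and the homogeneity statement (proposition
\ref{Shear}(ii)) are from \cite{RS}. The maps $\nu_\lambda$, the set $Q_A$
below, and the plan of passing to a fixed $A$ together with the Fourier
transform are from \cite{AG}. Working with an arbitrary characteristic
polynomial is from \cite{Mez1}. The action of $\SL_2$ in section
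\ref{PfShear} is the classical linear model of the Weil representation of a
split quadratic space; the three formulas we need are checked directly.
Rigidity of distributions that are supported, along with their Fourier
transforms, on finite unions of subspaces is studied in general in
\cite{SZ2}.

Two steps are, to our knowledge, new, and they account for the
simplification.

The first is lemma \ref{Inv}. The proofs in \cite{AG,AGRS,Mez1,Mez2} use
only that $\nu_\lambda$ preserves the \emph{space} $\D$, so they have to
show separately that it does not change the characteristic polynomial on
the supports. In \cite{AG,AGRS} this is done by Harish-Chandra descent,
with an induction over all finite extensions of $\F$. In \cite{Mez1} it is
done with a second family of automorphisms and a formula for the
characteristic polynomial of $A+v\otimes\phi$, and \cite{Mez2} adds descent
and a case analysis. A downward induction on the dimension of orbits then
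follows. Once $\nu_\lambda$ is known to fix each \emph{element} of $\D$, all
of this can be omitted.

The second is the proof of the key lemma in section \ref{PfKey}. One orbit
count replaces both the reduction to a single block and the induction on
the size of that block.

\section{Preliminaries and notations}\label{Prel}

For an $l$-space $Z$ in the sense of \cite{BZ}, let $\Sc(Z)$ be the space
of locally constant compactly supported complex functions and $\Sc^*(Z)$
its dual. Distributions on a closed subset are identified with
distributions supported in it. A linear isomorphism $L$ between spaces of
test functions acts on distributions by $L\xi=\xi\circ L^{-1}$, and a
homeomorphism $h$ acts by $(h\xi)(f)=\xi(f\circ h)$. If $H$ acts on $Z$ and
$\chi:H\to\{\pm1\}$ is a continuous character, then $\Sc^*(Z)^{H,\chi}$ is
the space of $\xi$ with $h\xi=\chi(h)\xi$ for all $h\in H$. All our
$l$-groups are $\sigma$-compact and all actions are continuous.

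\begin{proposition}[\cite{BZ}, section 1]\label{Orbits}
Let an $l$-group $H$ act on a non-empty $l$-space $Z$ with finitely many
orbits.
\begin{enumerate}
\item[(i)] Some orbit $O$ is open, and for $z\in O$ the map $H\to O$,
$h\mapsto hz$, is open.
\item[(ii)] The dimension of $\Sc^*(Z)^H$ is at most the number of orbits.
\end{enumerate}
\end{proposition}

Part (ii) comes from removing open orbits one at a time, since an invariant
distribution on a single orbit is unique up to a scalar.

\begin{theorem}[Localization principle; \cite{Ber}, section 1.4]\label{Loc}
Let an $l$-group $H$ act on $Z$, and let $q:Z\to Y$ be an $H$-invariant
continuous map of $l$-spaces. If $\Sc^*(Z)^{H,\chi}\neq0$, then
$\Sc^*(q^{-1}(y))^{H,\chi}\neq0$ for some $y\in Y$.
\end{theorem}

\begin{theorem}[Frobenius reciprocity; \cite{Ber}, section 1.5]\label{Frob}
Let a unimodular $l$-group $H$ act on $l$-spaces $Y$ and $Z$, transitively
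on $Y$. Suppose that the stabilizer $H_y$ of a point $y\in Y$ is unimodular.
Then the formula
$$\xi(f)=\int_{H/H_y}\chi(h)\,\eta\bigl(z\mapsto f(hy,hz)\bigr)\,dh$$
defines an isomorphism $\eta\mapsto\xi$ from $\Sc^*(Z)^{H_y,\chi}$ onto
$\Sc^*(Y\times Z)^{H,\chi}$. Moreover, $z\in\Supp\eta$ if and only if
$(y,z)\in\Supp\xi$.
\end{theorem}

The formula shows that this isomorphism is compatible with every linear
automorphism of $\Sc(Z)$ that commutes with $H$.

\begin{notation}
For $A\in\gl_n$, let $\mathfrak z_A$ be the algebra of matrices commuting
with $A$. Let $C_A$ and $\tC_A$ be the stabilizers of $A$ in $G$ and in
$\tG$.
\end{notation}

By the rational canonical form, only finitely many conjugacy classes have a
given characteristic polynomial, and $A$ is conjugate to ${}^tA$. Hence
conjugacy classes are $\tG$-orbits and $[\tC_A:C_A]=2$. Both groups are
unimodular. Indeed, $C_A$ preserves the non-degenerate form
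$\tr(A[B,B'])$ on $\gl_n/\mathfrak z_A$, so it preserves a Haar measure on
this quotient. It also preserves one on $\gl_n$, and therefore one on
$\mathfrak z_A$. This is the unimodularity of $C_A=\mathfrak z_A^\times$.

\begin{notation}[Fourier transforms]
Choose a non-trivial additive character $\psi$ of $\F$, and give $V$ and
$V^*$ the corresponding self-dual product measures. For an $l$-space $Z$
and $f\in\Sc(Z\times W)$ put
\begin{align*}
\Fou f(z,v',\phi')&=\int_W f(z,v,\phi)\,\psi(\phi v'+\phi'v)\,dv\,d\phi,\\
\Par f(z,v,w)&=\int_{V^*}f(z,v,\phi)\,\psi(\phi w)\,d\phi .
\end{align*}
Then $\Fou$ is an automorphism of $\Sc(Z\times W)$, and $\Par$ is an
isomorphism onto $\Sc(Z\times V\times V)$.
\end{notation}

The group $\tG$ preserves the form $\phi v'+\phi'v$ and the measure
$dv\,d\phi$, so it commutes with $\Fou$. In particular $\Fou\D=\D$. Since
$\Fou$ does not involve the variable $z$, it commutes with restriction to
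open subsets of $Z$ and with extension from closed ones.

\begin{notation}
For a subalgebra $R\subset\gl_n$ put
$$Q(R)=\{(v,\phi)\in W\mid\phi rv=0\text{ for all }r\in R\},$$
and put $Q_A=Q(\mathfrak z_A)$. For $s\in\F^\times$ define the dilation
$\delta_s(z,v,\phi)=(z,sv,s\phi)$.
\end{notation}

The next proposition will be used twice. Its proof is in section
\ref{PfShear}.

\begin{proposition}\label{Shear}
Let $R\subset\gl_n$ be a commutative subalgebra containing the scalars, and
let $\SL_2(R)$ act on $V\times V$ by $(v,w)\mapsto(av+bw,cv+dw)$. Suppose
that $\xi\in\Sc^*(Z\times W)$ and $\Fou\xi$ are supported in
$Z\times Q(R)$. Then
\begin{enumerate}
\item[(i)] $\Par\xi$ is $\SL_2(R)$-invariant;
\item[(ii)] $\delta_s\xi=|s|^{-n}\xi$ for all $s\in\F^\times$.
\end{enumerate}
\end{proposition}

\section{Reformulations of the problem}\label{Reform}

We let $\tG_n$ act on $\gl_{n+1}$ and on $G_{n+1}$, with $G_n$ conjugating
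and $T$ transposing.

\begin{proposition}\label{Red}
If $\D_n=0$, then $\Sc^*(\gl_{n+1})^{\tG_n,\chi}=0$ and theorem \ref{Goal}
holds for this $n$.
\end{proposition}

\begin{proof}
The lower right entry is an invariant function on $\gl_{n+1}$, and each of
its fibers is $\tG_n$-isomorphic to $X_n$. So theorem \ref{Loc} gives the
first assertion. The fibers of $\det:G_{n+1}\to\F^\times$ are closed in
$\gl_{n+1}$, so the same theorem now gives
$\Sc^*(G_{n+1})^{\tG_n,\chi}=0$. If $\xi$ is a $G_n$-invariant distribution
on $G_{n+1}$, then $\xi-T\xi$ belongs to this space.
\end{proof}

\section{Proof of the main theorem}

We prove theorem \ref{main} by induction on $n$, with $\F$ fixed. The space
$X_0$ is a point, which $T$ fixes, so $\D_0=0$. Throughout this section we
assume that $n\geq1$ and $\D_{n-1}=0$. This hypothesis enters only through
the following statement, proved in the appendix.

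\begin{proposition}[Rallis--Schiffmann]\label{Cone}
The function $\phi v$ vanishes on the support of every $\xi\in\D$.
\end{proposition}

\begin{lemma}\label{Inv}
We have $\nu_\lambda\xi=\xi$ for all $\xi\in\D$ and $\lambda\in\F$.
\end{lemma}

\begin{proof}
Proposition \ref{Cone} applies to $\xi$ and to $\Fou\xi$. By proposition
\ref{Shear}(ii) with $R=\F$, each $\delta_s$ therefore acts on $\D$ as a
scalar. The maps $\nu_\lambda$ commute with $\tG$, so they act on $\D$ as
well, and
$$\delta_s^{-1}\,\nu_\lambda\,\delta_s\,\nu_\lambda^{-1}
=\nu_{s^2\lambda}\,\nu_{-\lambda}=\nu_{(s^2-1)\lambda}.$$
The left side acts trivially on $\D$. Choose $s$ with $s^2\neq1$ and let
$\lambda$ vary.
\end{proof}

The remaining ingredient is proved in section \ref{PfKey}. It does not
involve $T$.

\begin{lemma}[Key lemma]\label{Key}
Let $A\in\gl_n$ and $\eta\in\Sc^*(W)^{C_A}$. If $\eta$ and $\Fou\eta$ are
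supported in $Q_A$, then $\eta$ is a scalar multiple of a Haar measure on a
linear subspace of $W$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{main}]
Suppose that $\D\neq0$. By theorem \ref{Loc} there is a non-zero
$\xi\in\D$ on whose support the characteristic polynomial of the first
coordinate is constant. Let $\Sigma$ be the closure of the projection of
$\Supp\xi$ to $\gl_n$. Then $\xi$ and $\Fou\xi$ are distributions on
$\Sigma\times W$. The set $\Sigma$ is a finite union of conjugacy classes,
so one of them, say $O$, is open in $\Sigma$. By the definition of $\Sigma$,
the restriction of $\xi$ to $O\times W$ is not zero. Fix $A\in O$.

We claim that if $(A,v,\phi)$ lies in $\Supp\xi$ or in $\Supp\Fou\xi$, then
$(v,\phi)\in Q_A$. By lemma \ref{Inv}, both supports are stable under all
$\nu_\lambda$. So $A+\lambda v\otimes\phi$ lies in $\Sigma$ for all
$\lambda$, and in $O$ for small $\lambda$. As the orbit map $G\to O$ is
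open, there are sequences $g_j\to1$ in $G$ and $\lambda_j\neq0$ in $\F$ with
$g_jAg_j^{-1}=A+\lambda_jv\otimes\phi$, that is,
$$\lambda_j(v\otimes\phi)g_j=g_jA-Ag_j.$$
Multiplying by $C\in\mathfrak z_A$ and taking traces, we get
$\lambda_j\,\phi g_jCv=\tr\bigl(g_j(AC-CA)\bigr)=0$. Dividing by $\lambda_j$
and passing to the limit gives $\phi Cv=0$, as claimed.

By theorem \ref{Frob}, the restriction of $\xi$ to $O\times W$ corresponds
to a non-zero $\eta\in\Sc^*(W)^{\tC_A,\chi}$, and the restriction of
$\Fou\xi$ corresponds to $\Fou\eta$. By the claim, $\eta$ and $\Fou\eta$ are
supported in $Q_A$. The key lemma shows that $\eta$ is a non-zero multiple
of a positive measure $\mu$. For $h\in\tC_A\setminus C_A$ we then have
$h\mu=-\mu$. This is impossible, since $h\mu$ is positive too.
\end{proof}

\section{Proof of the key lemma}\label{PfKey}

View $V$ as an $\F[x]$-module through $A$, and choose a decomposition
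$$V=\bigoplus_iV_i,\qquad V_i\cong R_i:=\F[x]/(p_i^{m_i}),$$
with $p_i$ irreducible and not necessarily distinct. The algebra
$R=\prod_iR_i$ acts on $V$ summand by summand. This makes it a commutative
subalgebra of $\mathfrak z_A$, so $Q_A\subset Q(R)$. The $R$-submodules of
$V$ are the spaces
$$U=\bigoplus_iU_i,\qquad U_i=p_i^{k_i}V_i,\qquad 0\leq k_i\leq m_i.$$

\begin{lemma}\label{Basis}
The Haar measures on the spaces $U\times U$, one for each $R$-submodule
$U\subset V$, form a basis of $\Sc^*(V\times V)^{\SL_2(R)}$.
\end{lemma}

\begin{proof}
These measures are invariant, because $\SL_2(R)$ is generated by elementary
matrices (see section \ref{PfShear}), and these act on $U\times U$ by
shears. They are linearly independent, because a vector space over $\F$ is
not a finite union of proper subspaces. There are $\prod_i(m_i+1)$ of them.
By proposition \ref{Orbits}(ii), it remains to check that $\SL_2(R_i)$ has
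at most $m_i+1$ orbits on $R_i^2$.

Every element of $R_i$ is a unit times $p_i^k$ with $0\leq k\leq m_i$. So
one entry of any pair in $R_i^2$ divides the other. An elementary matrix,
followed if necessary by $(a,b)\mapsto(b,-a)$, brings the pair to the form
$(up_i^k,0)$ with $u$ a unit. Then $\mathrm{diag}(u^{-1},u)$ brings it to
$(p_i^k,0)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{Key}]
By proposition \ref{Shear}(i), $\Par\eta$ is $\SL_2(R)$-invariant. Let
$U^\perp\subset V^*$ be the annihilator of $U$, and let $\mu_U$ be a Haar
measure on $U\times U^\perp$. Then $\Par\mu_U$ is a Haar measure on
$U\times U$. So lemma \ref{Basis} gives a unique expansion
$$\eta=\sum_Uc_U\,\mu_U .$$
The operator that equals $t\in\F^\times$ on $V_i$ and $1$ on the other
summands lies in $C_A$, so it fixes $\eta$. It preserves $U\times U^\perp$
and acts there with determinant $t^{\,2\dim U_i-\dim V_i}$. Taking
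$|t|\neq1$, we see that $c_U=0$ unless $2\dim U_i=\dim V_i$ for every $i$.
A submodule of $V_i$ is determined by its dimension, so at most one $U$ has
this property.
\end{proof}

\section{Partial Fourier transform and proof of proposition \ref{Shear}}
\label{PfShear}

We omit the variable $z$. For $r\in R$, let $M_r$ be multiplication by the
locally constant function $\psi(\phi rv)$. For a test function $f$ we have
\begin{align}
\Par(M_rf)(v,w)&=\Par f(v,w+rv),\label{e1}\\
\Par(\Fou f)(v,w)&=\Par f(-w,v),\label{e2}\\
|s|^n\,\Par(f\circ\delta_s)(v,w)&=\Par f(sv,s^{-1}w).\label{e3}
\end{align}
Formula \eqref{e1} is immediate, and \eqref{e3} is a change of variable.
Formula \eqref{e2} is Fourier inversion applied to
$\Fou f(v,\phi)=\int_V\Par f(u,v)\,\psi(\phi u)\,du$.

The function $\psi(\phi rv)$ equals $1$ on the supports of $\xi$ and
$\Fou\xi$. Hence $\xi$ is fixed by $M_r$ and by $\Fou^{-1}M_r\Fou$. By
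\eqref{e1} and \eqref{e2}, this says that $\Par\xi$ is invariant under
$$(v,w)\mapsto(v,w+rv)\qquad\text{and}\qquad(v,w)\mapsto(v-rw,w)$$
for all $r\in R$. These elementary matrices generate $\SL_2(R)$. Indeed, $R$
is a finite product of local rings, and over a local ring Gaussian
elimination applies, since each column of an invertible matrix contains a
unit. This proves (i). In particular $\Par\xi$ is fixed by
$\mathrm{diag}(s,s^{-1})$, which by \eqref{e3} is (ii). \qed

\section{Appendix: Proof of proposition \ref{Cone}}

This argument is that of \cite{RS}; see also \cite{AG}. For
$t\in\F^\times$ put $Y_t=\{(v,\phi)\in W\mid\phi v=t\}$. Apply theorem
\ref{Loc} to the function $\phi v$ on the open subset of $X$ where it does
not vanish. It is then enough to show that
$\Sc^*(\gl_n\times Y_t)^{\tG,\chi}=0$ for each $t$.

The group $G$ is transitive on $Y_t$. Let $e_n$ be the last standard basis
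vector of $V$. The stabilizer of $(e_n,t\,{}^te_n)$ in $\tG$ is generated by
$G_{n-1}$ and the element $(t^{-1}\mathrm{Id})T$. It contains $G_{n-1}$ with
index two, so it is unimodular. Scalar matrices act trivially on $\gl_n$, so
this stabilizer acts on $\gl_n$ exactly as $\tG_{n-1}$ does. Theorem
\ref{Frob} now gives
$$\Sc^*(\gl_n\times Y_t)^{\tG,\chi}\cong\Sc^*(\gl_n)^{\tG_{n-1},\chi}.$$
The right side is zero by proposition \ref{Red}, because $\D_{n-1}=0$. \qed

\end{document}
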